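\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm, mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
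\newcommand{\cS}{\mathcal{S}}
\newcommand{\Car}{\mathscr{C}}

\title{The rank of the Hasse-Witt matrix of a Prym variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:Y\to X$ be a finite morphism of smooth projective curves in characteristic $p>0$, and let $m$ be the rank of the Hasse-Witt matrix of its Prym variety $P_\pi$. We prove that $\dim P_\pi\le 5pm+7p^3$, with no hypothesis on the degree, the ramification or the base curve. In particular, in each characteristic, the superspecial Prym varieties of covers of all degrees have bounded dimension. This follows from a lower bound for the rank of Frobenius on the cohomology of a curve with coefficients of arbitrary rank. The bound also applies to the isotypic pieces of Galois covers of degree prime to $p$, and to strongly semistable vector bundles of degree $0$. For characters, and thus for double covers when $p$ is odd, we replace $5p$ by $p+1$; this coefficient is optimal for characters. The proof uses the $p$-curvature of a pencil of connections.

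\

\noindent
Keywords: curve, Jacobian, Prym variety, Hasse-Witt matrix, Cartier operator, $a$-number, superspecial, $p$-curvature\\
MSC: primary 11G20, 14G17, 14H40; secondary 11G10, 14H30, 14H60
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. If $A$ is an abelian variety over $k$, then Frobenius acts $p$-linearly on $\HH^1(A,\OO_A)$, and a matrix for this action is a \emph{Hasse-Witt matrix} of $A$. Its stable rank is the $p$-rank of $A$. Its rank, denoted $m(A)$, equals $\dim A-a(A)$, where $a(A)$ is the $a$-number. At one extreme, $m(A)=\dim A$ and $A$ is ordinary. At the other, $m(A)=0$ and $A$ is \emph{superspecial}, that is, a product of supersingular elliptic curves \cite{Oort}.

Consider a finite morphism of smooth projective connected curves
\[\pi:Y\longrightarrow X,\]
and write $g$ for the genus of $X$. The \emph{Prym variety} $P_\pi$ is the reduced identity component of the kernel of the norm map $\Jac(Y)\to\Jac(X)$.

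For unramified double covers, Ozman and Pries \cite{OP} and Celik, Elias, G\"une\c{s}, Newton, Ozman, Pries and Thomas \cite{CEGNOPT} construct Prym varieties with degenerate Hasse-Witt matrices, and ask whether all $p$-ranks can occur. One would also like to know which $p$-torsion group schemes \emph{cannot} occur for Prym varieties. For Jacobians, the $p$-rank gives no obstruction \cite[Theorem 2.3]{FvdG}, but the rank of the Hasse-Witt matrix does. This suggests the following question.

\begin{question}\label{Qmain}
Is the dimension of $P_\pi$ bounded in terms of $p$ and $m(P_\pi)$? If so, is the bound linear in $m(P_\pi)$?
\end{question}

When $X=\mathbb{P}^1$, the Prym variety is $\Jac(Y)$ and the answer is yes. More precisely, suppose that $Y$ has genus $g_Y\geq 2$ and let $m=m(\Jac(Y))$. Then:
\begin{itemize}
\item[-] if $m=0$, then $g_Y\le p(p-1)/2$, by Ekedahl \cite{Ekedahl};
\item[-] in general, $g_Y\le pm+(m+1)p(p-1)/2$, by Re \cite{Re};
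\item[-] if $m=1$, then $g_Y\le p+p(p-1)/2$, by Zhou \cite[Theorem 1.1]{Zhou};
\item[-] there are further bounds for Kummer covers of $\mathbb{P}^1$, by Elkin \cite{Elkin}.
\end{itemize}
See \cite[Section 14]{vdG} for a survey. For Artin-Schreier covers of an arbitrary curve $X$, Booher and Cais \cite{BC} bound the $a$-number of $Y$ in terms of that of $X$ and the ramification.

Bounds for Jacobians do not answer Question \ref{Qmain}, because $\Jac(X)$ can account for all of the rank that they require. For example, if $\pi$ is an unramified double cover of an ordinary curve and $p$ is odd, then $m(\Jac(Y))>g_Y/2$ whatever $P_\pi$ is.

In this paper, we answer Question \ref{Qmain} for every $\pi$. The cover need not be Galois or tame, and the bound does not depend on its degree.

\begin{theorem}\label{Tmain}
For every prime $p$ and every finite morphism $\pi:Y\to X$ of smooth projective connected curves over $k$,
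\[\dim P_\pi\le 5p\cdot m(P_\pi)+7p^3 .\]
Equivalently, $a(P_\pi)\le (1-\frac1{5p})\dim P_\pi+\frac75p^2$. In particular, no Prym variety of dimension greater than $7p^3$ is superspecial.
\end{theorem}

The main step is an inequality, Theorem \ref{Tpair}, for cohomology with coefficients of any rank. It also shows that the image of Frobenius is spread over all of the representations of a Galois group, and it applies to vector bundles which need not come from covers. To state this, suppose that $\pi$ is Galois with group $G$ of order prime to $p$. Let $F$ be the Frobenius map on $\HH^1(Y,\OO_Y)$. For a finite-dimensional $k[G]$-module $\rho$, set
\[h(\rho)=\dim_k(\rho\otimes \HH^1(Y,\OO_Y))^G,\qquad m(\rho)=\dim_k(\rho\otimes \Img F)^G.\]

\begin{theorem}\label{Trank}
\begin{enumerate}
\item If $\pi$ is Galois with group $G$ of order prime to $p$, then for every $\rho$,
\[h(\rho)\le 3p\cdot m(\rho)+2p\cdot m(\rho^\vee)+(2p^2+p+2)\dim\rho .\]
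\item If $E$ is a strongly semistable vector bundle of rank $n$ and degree $0$ on $X$, then the Frobenius map $\HH^1(X,E)\to \HH^1(X,F^*E)$ has rank at least $n(g-2p^2-2p-2)/(4p)$.
\end{enumerate}
\end{theorem}

In rank one, the constants can be improved. This case includes the Prym varieties studied in \cite{CEGNOPT, OP}.

\begin{theorem}\label{Tchar}
\begin{enumerate}
\item Suppose that $\pi$ is Galois with group $G$ of order prime to $p$. Let $\chi:G\to k^\times$ be a character which is ramified at exactly $b$ points of $X$. Then
\[g+\max(b-1,0)\le (p+1)\max\big(m(\chi),m(\chi^{-1})\big)+\frac{p(p+1)}2 .\]
For each $p$, the coefficient $p+1$ cannot be lowered, even if the constant term is increased.
\item If $p$ is odd and $\pi$ is a double cover, ramified or not, then
\[\dim P_\pi<(p+1)\,m(P_\pi)+\frac{p(p+1)}2 .\]
\end{enumerate}
\end{theorem}

We do not claim that the constants in Theorems \ref{Tmain}, \ref{Trank} and \ref{Tchar}(2) are optimal.

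The proofs start from an observation used by Re \cite{Re} and Zhou \cite{Zhou}: when Frobenius has small rank, there are many functions with few poles, each of order $p$. Those papers go on to study the resulting linear systems on the curve. We work with coefficients in a connection $\nabla$, and view such functions as primitives of regular exact differentials. We show that many matrix-valued differentials $w$ send primitives to exact differentials, so that integration against $w$ can be repeated indefinitely. Then the pencil $\nabla-Tw$ has $p$-curvature zero, which forces $w$ to be nilpotent. A linear space of nilpotent matrices has at most half of the dimension of the space of all matrices, and the bound follows from the Riemann-Roch theorem.

\subsection{Outline of the paper}

The sections are organized as follows.

Section \ref{Sback}: Notation and standard facts.

Section \ref{Spairs}: Primitives of exact differentials with coefficients, and the nilpotence criterion.

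Section \ref{Sbound}: The inequality for coefficients of arbitrary rank.

Section \ref{SGalois}: Galois covers and vector bundles; the proof of Theorem \ref{Trank}.

Section \ref{Sone}: Characters and double covers; the proof of Theorem \ref{Tchar}, and examples.

Section \ref{Sfinal}: Arbitrary covers; the proof of Theorem \ref{Tmain}.

\section{Background}\label{Sback}

\subsection{Notation}

Curves are smooth, projective and connected over $k$. The curve $X$ has genus $g$, function field $K$ and canonical bundle $\omega_X$. Fix a separating function $x\in K$, so that $\Omega_K=K\,dx$. We write $h^i$ for $\dim_k\HH^i$. A subbundle is a subsheaf with locally free quotient.

For a vector bundle $\cF$ on $X$ with generic fiber $M$, there is an exact sequence
\begin{equation}\label{Epolar}
0\to \HH^0(X,\cF)\to M\to\bigoplus_{Q\in X(k)}M/\cF_Q\to \HH^1(X,\cF)\to 0 .
\end{equation}
The image of $f\in M$ in $M/\cF_Q$ is its \emph{polar part} at $Q$, and its image in the direct sum is its \emph{total polar part}. When $\cF=\OO_X$ or $\pi_*\OO_Y$, the Frobenius map on $\HH^1$ is induced by raising polar parts to the $p$th power.

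\subsection{The Cartier operator}\label{SCartier}

The Cartier operator on $\Omega_K$ is defined by $\Car(\sum_{i=0}^{p-1}z_i^px^i\,dx)=z_{p-1}\,dx$. We use the following standard facts; see \cite{Serre}. The operator $\Car$ does not depend on $x$, and it commutes with pullback by separable morphisms. Its kernel is $dK$. For an affine open $U\subset X$, the sequence
\begin{equation}\label{ECartier}
\OO_X(U)\xrightarrow{\ d\ }\omega_X(U)\xrightarrow{\ \Car\ }\omega_X(U)\to 0
\end{equation}
is exact. In terms of a uniformizer $t$ at a point, $\Car(\sum c_it^i\,dt)=\sum c_{pi+p-1}^{1/p}t^i\,dt$. Under Serre duality, the kernel of $\Car$ on $\HH^0(X,\omega_X)$ is the annihilator of the image of Frobenius on $\HH^1(X,\OO_X)$.

\subsection{Prym varieties}

For an abelian variety $A$, the Frobenius map on $\HH^1(A,\OO_A)$ and the Cartier operator on $\HH^0(A,\Omega^1_A)$ both have rank $m(A)=\dim A-a(A)$. This follows from the description of $\HH^1_{\rm dR}(A)$ as the Dieudonn\'e module of $A[p]$ \cite{Oda}. The Abel-Jacobi map identifies these operators for a Jacobian with those for the curve. The Prym variety of $\pi:Y\to X$ has dimension $g_Y-g$.

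\begin{lemma}\label{LPrym}
If $\pi$ is separable, then restriction to $P_\pi$ induces:
\begin{enumerate}
\item a surjection $\HH^1(Y,\OO_Y)/\pi^*\HH^1(X,\OO_X)\to \HH^1(P_\pi,\OO_{P_\pi})$ which commutes with Frobenius;
\item an isomorphism $\HH^0(Y,\omega_Y)/\pi^*\HH^0(X,\omega_X)\to \HH^0(P_\pi,\Omega^1_{P_\pi})$ which commutes with $\Car$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=\Jac(Y)$. On both cohomology groups, $\pi^*$ is pullback by the norm map, which vanishes on $P_\pi$. So the maps are well defined, and they commute with the operators by functoriality. The restriction map on $\HH^1$ is the tangent map of $J^\vee\to P_\pi^\vee$. That homomorphism is surjective and its kernel is the abelian variety $(J/P_\pi)^\vee$, so it is smooth. This proves (1). The map in (2) is surjective because $P_\pi\to J$ is a closed immersion. Both sides have dimension $g_Y-g$, because $\pi$ is separable.
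\end{proof}

\subsection{Vector bundles}

A vector bundle is \emph{strongly semistable} if its pullbacks by all powers of Frobenius are semistable. We call a vector bundle on a curve \emph{generically generated} if its global sections span its generic fiber. This property passes to direct sums, tensor products and quotient bundles. It implies that the degree is non-negative, since the determinant then has a non-zero section.

\begin{lemma}\label{Lgen}
Let $\pi:Y\to X$ be separable of degree $d$, with Galois closure $\sigma:Z\to X$. Then the pullbacks by $\sigma$ of
\[(\pi_*\OO_Y)^\vee\simeq\pi_*\omega_Y\otimes\omega_X^{-1}\quad\text{and}\quad(\pi_*\OO_Y/\OO_X)^\vee\]
are generically generated.
\end{lemma}

\begin{proof}
The displayed isomorphism is duality for $\pi$. The $d$ morphisms $Z\to Y$ over $X$ give a map of algebras $\sigma^*\pi_*\OO_Y\to\OO_Z^d$. It induces a map $\sigma^*(\pi_*\OO_Y/\OO_X)\to\OO_Z^d/\OO_Z\simeq\OO_Z^{d-1}$. Both are isomorphisms at the generic point, and the result follows by dualizing them.
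\end{proof}

\begin{lemma}\label{Lsections}
Let $\cN$ be a vector bundle on $X$ whose quotient bundles all have non-negative degree. If $\cS\subset\cN\otimes\omega_X$ is a subbundle of rank $s$, then $h^0(\cS)\le\deg\cN+sg$.
\end{lemma}

\begin{proof}
Let $\cS_1$, of rank $s_1\geq 0$, be the step in the Harder-Narasimhan filtration of $\cS$ which contains exactly the slopes greater than $2g-2$. Then $h^1(\cS_1)=0$, so
\[h^0(\cS_1)=\deg(\cS_1\otimes\omega_X^{-1})+s_1(g-1)\le\deg\cN+s_1g .\]
Each remaining graded piece is semistable of slope at most $2g-2$. Twisting it by a suitable effective divisor moves its slope into $(2g-2,2g-1]$ and does not decrease $h^0$. The twist has $h^1=0$, so its $h^0$ is at most $g$ times its rank. Adding these bounds proves the lemma.
\end{proof}

\section{Primitives of exact differentials}\label{Spairs}

In this section, we set up a framework which includes all of the situations in the introduction. The goal is Proposition \ref{Pcodim}, which produces a large space of nilpotent matrix-valued differentials when Frobenius has small rank.

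\subsection{De Rham pairs}

\begin{definition}\label{Dpair}
Let $M$ be a $K$-vector space of dimension $n\ge1$, with a connection $\nabla:M\to M\otimes\Omega_K$ for which $M$ has a basis $e_1,\dots,e_n$ of horizontal vectors. A \emph{de Rham pair} of rank $n$ consists of $(M,\nabla)$ and vector bundles $\cF$ and $\cG$ on $X$, with generic fibers $M$ and $M\otimes\Omega_K$, such that $\nabla\cF\subset\cG$.

Write $M_0=\Ker\nabla=\bigoplus_i K^pe_i$ and $\cH=\mathcal{H}om(\cF,\cG)$. The pair has two invariants:
\begin{itemize}
\item[-] $m$ is the dimension of the image of $\bigoplus_QM_0$ in $\HH^1(X,\cF)$ under \eqref{Epolar};
\item[-] $m'$ is the codimension of $\HH^0(X,\nabla\cF)$ in $\HH^0(X,\cG)$, where $\nabla\cF$ is the image sheaf.
\end{itemize}
\end{definition}

For the pair $(\OO_X,\omega_X)$ with $\nabla=d$, the number $m$ is the rank of Frobenius and $m'$ is the rank of the Cartier operator.

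Fix a de Rham pair. An element $f\in M$ is a \emph{primitive} if $\nabla f\in\HH^0(X,\nabla\cF)$ or, equivalently, if $f\in\cF_Q+M_0$ for every $Q$. Let $\Lambda\subset M$ be the $K^p$-span of the primitives. Then
\begin{equation}\label{ELambda}
M_0\subset\Lambda,\qquad \HH^0(X,\nabla\cF)\subset\nabla\Lambda,\qquad \dim_{K^p}\Lambda\le pn .
\end{equation}

\subsection{Primitives with few poles}

Call $Q\in X(k)$ \emph{good} if $x$ is regular at $Q$, the function $t_Q=x-x(Q)$ is a uniformizer at $Q$, the $e_i$ form a basis of $\cF_Q$, and the $e_i\,dx$ form a basis of $\cG_Q$. All but finitely many points are good.

An \emph{elementary polar part} is the class of $t_Q^{-p}e$ in $M/\cF_Q$, where $Q$ is good and $e\in\bigoplus_ike_i$. Since $t_Q^{-p}e$ is horizontal, the images of the elementary polar parts span a subspace
\[\Xi\subset\HH^1(X,\cF)\quad\text{with}\quad\dim\Xi\le m .\]
Call $f\in M$ \emph{elementary} if each of its non-zero polar parts is elementary. The elementary elements of $M$ form a $k$-vector space, and they are primitives.

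\begin{lemma}\label{Lelem}
The elementary elements of $M$ span $\Lambda$ over $K^p$.
\end{lemma}

\begin{proof}
The sheaf $\cE=\cF\cap M_0$ is a vector bundle, with generic fiber $M_0$, on the curve $X'=(X,\OO_X^p)$. At a good point $Q$, the $e_i$ form a basis of $\cE_Q$, and $t_Q^p$ is a uniformizer of $X'$. Let $D$ be a sum of distinct good points, regarded as a divisor on $X'$. We choose $D$ of degree so large that $\cE(D)$ is globally generated and $\HH^1(X',\cE(D))=0$. The global sections of $\cE(D)$ are elementary, and they span $M_0$ over $K^p$.

Let $f$ be a primitive. Choose $h_Q\in M_0$, almost all zero, such that $f-h_Q\in\cF_Q$ for every $Q$. By \eqref{Epolar} for $\cE(D)$, there exists $h\in M_0$ such that $h-h_Q\in\cE(D)_Q$ for every $Q$. Then $f-h\in\cF_Q+\cE(D)_Q$ for every $Q$, so $f-h$ is elementary. Thus $f=(f-h)+h$ lies in the span of the elementary elements.
\end{proof}

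The next lemma gives a basis of $\Lambda$ whose members share almost all of their poles.

\begin{lemma}\label{Lbasis}
Let $\Sigma$ be a finite set of elementary polar parts whose images span $\Xi$. Then there exist a $K^p$-basis $f_1,\dots,f_r$ of $\Lambda$ and elementary polar parts $y_1,\dots,y_r$ such that the total polar part of $f_j$ lies in the $k$-span of $\Sigma\cup\{y_j\}$.
\end{lemma}

\begin{proof}
By \eqref{Epolar}, for each elementary polar part $y$ there exists $f_y\in M$ whose total polar part is congruent to $y$ modulo the span of $\Sigma$. Each $f_y$ is elementary. If $f$ is elementary and $y$ runs over its non-zero polar parts, then the total polar part of $f-\sum_y f_y$ lies in the span of $\Sigma$. By Lemma \ref{Lelem}, $\Lambda$ is thus spanned by the $f_y$ together with the elements whose total polar part lies in the span of $\Sigma$. Choose a basis from this spanning set.
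\end{proof}

\subsection{A nilpotence criterion}

Define
\[N=\{w\in\Hom_K(M,M\otimes\Omega_K)\ :\ w(\Lambda)\subset\nabla\Lambda\}.\]
Since $\nabla$ is $K^p$-linear, both $\nabla\Lambda$ and $N$ are vector spaces over $K^p$. The last step of the next proof is the familiar computation of the leading term of the $p$-curvature of a pencil of connections; for $p$-curvature, see \cite[Section 5]{Katz}.

\begin{lemma}\label{Lnil}
If $w=u\,dx$ lies in $N$, with $u\in\End_K(M)$, then $u^p=0$.
\end{lemma}

\begin{proof}
Write $\nabla f=\partial(f)\,dx$, so that $u(\Lambda)\subset\partial(\Lambda)$. For each $i$, set $v_{i,0}=e_i\in\Lambda$, and choose inductively $v_{i,j+1}\in\Lambda$ such that $\partial v_{i,j+1}=uv_{i,j}$. Let $T$ be a variable, and let $v_i=\sum_{j\geq 0}v_{i,j}T^j\in M[[T]]$. The operator $\Delta=\partial-Tu$ kills each $v_i$. Also $v_1,\dots,v_n$ is a basis of $M[[T]]$ over $K[[T]]$, because $v_i\equiv e_i\bmod T$.

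For $c\in K[[T]]$, we have $\Delta(cv)=(dc/dx)v+c\Delta(v)$. Since $(d/dx)^p=0$, the Leibniz formula shows that $\Delta^p$ is $K[[T]]$-linear. It kills a basis, so $\Delta^p=0$. For $v\in M$, the coefficient of $T^p$ in $\Delta^p(v)$ is $(-u)^pv$. Thus $u^p=0$.
\end{proof}

\begin{proposition}\label{Pcodim}
The codimension of $N\cap\HH^0(X,\cH)$ in $\HH^0(X,\cH)$ is at most $pn(m+m'+pn)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{Lbasis} with $\#\Sigma\le m$. By \eqref{ELambda}, $r\le pn$. A section $w\in\HH^0(X,\cH)$ maps polar parts for $\cF$ to polar parts for $\cG$. It sends an elementary polar part at $Q$ into $t_Q^{-p}\cG_Q/\cG_Q$, which has dimension $pn$. So the requirement that $w$ kill $\Sigma\cup\{y_1,\dots,y_r\}$ imposes at most $pn(m+pn)$ linear conditions.

If $w$ satisfies them, then $w(f_j)\in\HH^0(X,\cG)$ for all $j$. At most $rm'\le pnm'$ further conditions ensure that $w(f_j)\in\HH^0(X,\nabla\cF)$ for all $j$. Then $w(f_j)\in\nabla\Lambda$ by \eqref{ELambda}. Since the $f_j$ span $\Lambda$ over $K^p$, it follows that $w\in N$.
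\end{proof}

\section{The rank of Frobenius for coefficients of arbitrary rank}\label{Sbound}

We keep the notation of Section \ref{Spairs}, and consider two positivity conditions on the pair:
\begin{itemize}
\item[(P1)] every subbundle of $\cF$ has degree at most $0$;
\item[(P2)] every quotient bundle of $\cN=\cH\otimes\omega_X^{-1}$ has degree at least $0$.
\end{itemize}
Under (P1), a non-zero section of $\cF$ vanishes nowhere, so $h^0(\cF)\le n$. We bound separately the two terms on the right of the Riemann-Roch formula $h^1(\cF)-h^0(\cF)=n(g-1)-\deg\cF$.

\subsection{The genus}

\begin{proposition}\label{Pgenus}
If {\rm (P2)} holds, then $n(g-2)\le 2p(m+m')+2p^2n$.
\end{proposition}

\begin{proof}
For $u\in\End_K(M)$, let $c_2(u)=\Tr(\wedge^2u)$. In every characteristic,
\[c_2(u+v)=c_2(u)+c_2(v)+\Tr(u)\Tr(v)-\Tr(uv).\]
If $u\,dx$ and $v\,dx$ lie in $N$, then $u$, $v$ and $u+v$ are nilpotent by Lemma \ref{Lnil}, and so $\Tr(uv)=0$. Thus the $K$-span of $N/dx$ is totally isotropic for the non-degenerate trace form on $\End_K(M)$. Its dimension is therefore at most $n^2/2$.

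Let $\cS\subset\cH$ be the subbundle whose generic fiber is the $K$-span of $N$. By Lemma \ref{Lsections},
\[\dim_k\big(N\cap\HH^0(X,\cH)\big)\le h^0(\cS)\le\deg\cN+n^2g/2 .\]
By the Riemann-Roch theorem, $h^0(\cH)\ge\deg\cN+n^2(g-1)$. Proposition \ref{Pcodim} now gives $n^2(g-2)/2\le pn(m+m'+pn)$.
\end{proof}

\subsection{The degree}

\begin{proposition}\label{Pdegree}
If {\rm (P1)} holds, then $-\deg\cF\le p(m+n)$.
\end{proposition}

\begin{proof}
Let $0=\cF_0\subset\cF_1\subset\dots\subset\cF_\ell=\cF$ be the Harder-Narasimhan filtration. Let $n_j$ and $\mu_j$ be the rank and slope of $\cF_j/\cF_{j-1}$, so that $0\ge\mu_1>\dots>\mu_\ell$. If $\mu_j<0$, let $\nu_j$ be the largest integer such that $p\nu_j<-\mu_j$. If $\mu_j=0$, let $\nu_j=0$. Also set $\nu_0=0$. Then $\nu_0\le\nu_1\le\dots\le\nu_\ell$, and $p\nu_j\ge-\mu_j-p$ for $j\geq1$. So it suffices to show that $\sum_jn_j\nu_j\le m$.

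Choose distinct good points $Q_i$ for $1\le i\le\nu_\ell$, and write $t_i=t_{Q_i}$. Identify the fiber of $\cF$ at $Q_i$ with the $k$-span of $e_1,\dots,e_n$. Let $j(i)$ be the largest index $j\geq 0$ such that $\nu_j<i$. In the fiber of $\cF$ at $Q_i$, choose a complement $S_i$ to the fiber of $\cF_{j(i)}$. Then $\dim S_i=\sum_{\nu_j\ge i}n_j$, so $\sum_i\dim S_i=\sum_jn_j\nu_j$. We claim that the linear map
\[\bigoplus_iS_i\to\Xi,\qquad (s_i)_i\mapsto\sum_i[t_i^{-p}s_i]\]
is injective. Since $\dim\Xi\le m$, this will complete the proof.

Suppose that $(s_i)_i\neq0$ is in the kernel. By \eqref{Epolar}, some $f\in M$ has polar part $t_i^{-p}s_i$ at each $Q_i$ and no other poles. Let $j\geq 1$ be minimal such that $f$ lies in the generic fiber of $\cF_j$. The vector $s_i$ is the value of $t_i^pf$ at $Q_i$, so it lies in the fiber of $\cF_j$. If $i>\nu_j$, then $j\le j(i)$, and so $s_i=0$. It follows that $\nu_j\ge1$, and that $f$ defines a non-zero section of
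\[(\cF_j/\cF_{j-1})(pQ_1+\dots+pQ_{\nu_j}).\]
This bundle is semistable of slope $\mu_j+p\nu_j<0$, which is a contradiction.
\end{proof}

\subsection{The main inequality}

Adding the inequalities in Propositions \ref{Pgenus} and \ref{Pdegree} gives the following result.

\begin{theorem}\label{Tpair}
If a de Rham pair of rank $n$ satisfies {\rm (P1)} and {\rm (P2)}, then
\[h^1(\cF)-h^0(\cF)\le 3pm+2pm'+(2p^2+p+1)n .\]
\end{theorem}

\section{Galois covers and vector bundles}\label{SGalois}

In this section, we attach de Rham pairs to representations and to vector bundles, and prove Theorem \ref{Trank}.

\subsection{Representations of the Galois group}\label{Srep}

Let $\pi:Y\to X$ be Galois with group $G$ of order prime to $p$, and let $L=k(Y)$. For a $k[G]$-module $\rho$ of dimension $n\geq 1$, set
\[M=(\rho\otimes_kL)^G,\qquad\nabla=1\otimes d,\qquad\cF=(\rho\otimes_k\pi_*\OO_Y)^G,\qquad\cG=(\rho\otimes_k\pi_*\omega_Y)^G.\]

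\begin{lemma}\label{Lrep}
These data form a de Rham pair of rank $n$ which satisfies {\rm (P1)} and {\rm (P2)}. Its invariants are $m=m(\rho)$ and $m'=m(\rho^\vee)$. Also $\HH^0(X,\nabla\cF)=\HH^0(X,\cG)\cap\nabla M$.
\end{lemma}

\begin{proof}
By Galois descent for $L^p/K^p$, a $K^p$-basis of $M_0=(\rho\otimes L^p)^G$ is an $L^p$-basis of $\rho\otimes L^p$. It is therefore a horizontal $K$-basis of $M$. The bundles $\cF^\vee$ and $\cG\otimes\omega_X^{-1}$ are direct summands of sums of copies of $(\pi_*\OO_Y)^\vee$. By Lemma \ref{Lgen}, they become generically generated on $Y$, and so does their tensor product $\cN$. This proves (P1) and (P2).

Taking $G$-invariants is exact. The image of $\bigoplus_QL^p$ in $\HH^1(X,\pi_*\OO_Y)$ is $\Img F$, so $m=m(\rho)$. Let $W=\HH^0(Y,\omega_Y)$ and let $V\subset W$ be the kernel of $\Car$. By \eqref{ECartier} for $Y$, both $\HH^0(X,\nabla\cF)$ and $\HH^0(X,\cG)\cap\nabla M$ equal $(\rho\otimes V)^G$. By Serre duality, the $k[G]$-module $W/V$ is dual to $\Img F$. Since $k[G]$ is semisimple,
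\[m'=\dim(\rho\otimes W/V)^G=\dim(\rho^\vee\otimes\Img F)^G=m(\rho^\vee).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Trank}(1)]
Apply Theorem \ref{Tpair} to the pair in Lemma \ref{Lrep}, using that $h^1(\cF)=h(\rho)$ and $h^0(\cF)\le n$.
\end{proof}

As a consequence, we obtain a bound for the generalized Prym varieties cut out by idempotents.

\begin{corollary}
Let $\varepsilon\in\mathbb{Z}_{(p)}[G]$ be an idempotent, and let $n$ be the rank of $\mathbb{Z}_{(p)}[G]\varepsilon$. Let $A\subset\Jac(Y)$ be the image of $c\varepsilon$, where $c$ is an integer prime to $p$ such that $c\varepsilon\in\mathbb{Z}[G]$. Then
\[\dim A\le 5p\cdot m(A)+(2p^2+p+2)n .\]
\end{corollary}

\begin{proof}
Let $\rho=k[G]\varepsilon$. Its Brauer character is rational, so $\rho\simeq\rho^\vee$. The restriction of $c\varepsilon$ to $A$ is multiplication by $c$. Thus $\HH^1(A,\OO_A)$ is the image of $\varepsilon$ on $\HH^1(Y,\OO_Y)$, compatibly with Frobenius. So $\dim A=h(\rho)$ and $m(A)=m(\rho)$, and Theorem \ref{Trank}(1) applies.
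\end{proof}

\subsection{Strongly semistable bundles}

\begin{proof}[Proof of Theorem \ref{Trank}(2)]
Let $\cF=F^*E$, with its canonical connection, and let $\cG=\cF\otimes\omega_X$. The sheaf $\cE$ of horizontal sections of $\cF$ is $p$-linearly isomorphic to $E$. So $(\cF,\cG)$ is a de Rham pair, and $m$ is the rank of $\HH^1(X,E)\to\HH^1(X,F^*E)$. A tensor product of strongly semistable bundles is semistable \cite[Theorem 3.23]{RR}. Thus $\cN=\cF^\vee\otimes\cF$ is semistable of degree $0$, and (P2) holds.

The exact sequence $0\to\cE\to\cF\to\nabla\cF\to0$ gives
\[h^0(\nabla\cF)=h^0(\cF)-h^0(E)+h^1(E)-m\ge n(g-1)-m .\]
Also $h^0(\cG)=n(g-1)+h^0(\cF^\vee)\le ng$. So $m'\le m+n$, and Proposition \ref{Pgenus} gives $n(g-2)\le4pm+2pn+2p^2n$.
\end{proof}

\section{Characters and double covers}\label{Sone}

When $n=1$, Lemma \ref{Lnil} states that $N=0$. In this section, we combine this with a more economical count of the conditions in Proposition \ref{Pcodim}.

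\subsection{Pairs of rank one}

\begin{proposition}\label{Pone}
Consider a de Rham pair of rank $1$ such that $\HH^0(X,\nabla\cF)=\HH^0(X,\cG)\cap\nabla M$. Let $s=\max(m,m')$. Then
\[h^0(\cH)\le(p+1)s+\frac{p(p+1)}2 .\]
\end{proposition}

\begin{proof}
Use $e_1$ to identify $(M,\nabla)$ with $(K,d)$. Then $\cG$ and $\cH$ are subsheaves of $\Omega_K$, and they agree with $\omega_X$ at good points. By hypothesis, the $k$-vector space $I=\Car(\HH^0(X,\cG))$ has dimension $m'$. Its elements are regular at good points.

Choose distinct good points $Q_1,\dots,Q_s$ such that:
\begin{itemize}
\item[(a)] the classes of the polar parts $t_{Q_l}^{-p}$ span $\Xi$;
\item[(b)] no non-zero element of $I$ vanishes at all of the $Q_l$.
\end{itemize}
To see that this is possible, note that the Serre pairing of $[t_Q^{-p}]$ with $z\,dx\in\HH^0(X,\cF^\vee\otimes\omega_X)$ is the value at $Q$ of $(d/dx)^{p-1}z/(p-1)!$. This is a regular function of the good point $Q$. So (a) and (b) are both open conditions on $(Q_1,\dots,Q_s)$. Each is non-empty, since $s\ge\dim\Xi$ and $s\geq\dim I$.

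Apply Lemma \ref{Lbasis} with $\Sigma=\{t_{Q_1}^{-p},\dots,t_{Q_s}^{-p}\}$. Then $r\le p$. Let $R_j$ be the good point at which $y_j$ is located. Let $U_0\subset\HH^0(X,\cH)$ consist of the $w$ whose expansion $\sum c_at_{Q_l}^a\,dx$ at each $Q_l$ satisfies
\[c_0=\dots=c_{p-1}=0\quad\text{and}\quad c_{2p-1}=0 .\]
The codimension of $U_0$ is at most $(p+1)s$. For $1\le j\le r$, let $U_j$ consist of the $w\in U_{j-1}$ which vanish to order at least $p$ at $R_j$.

\smallskip

\textbf{Claim:} If $w\in U_j$ and $i\le j$, then $f_iw\in\HH^0(X,\cG)$ and $\Car(f_iw)=0$.

\smallskip

\textbf{Proof of claim:} The zeros of $w$ cancel the poles of $f_i$, so $f_iw\in\HH^0(X,\cG)$ and $\Car(f_iw)\in I$. At $Q_l$, we have $f_i=\gamma t_{Q_l}^{-p}+f$, with $\gamma\in k$ and $f$ regular. The coefficient of $t_{Q_l}^{p-1}\,dx$ in $f_iw$ is thus $\gamma c_{2p-1}=0$. So $\Car(f_iw)$ vanishes at every $Q_l$, and the claim follows from (b).

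\smallskip

If $w\in U_r$, then the claim and the hypothesis show that $f_iw\in\HH^0(X,\nabla\cF)\subset\nabla\Lambda$ for all $i$. Thus $w\in N$. By Lemma \ref{Lnil}, $U_r=0$.

The pairing $K\times\Omega_K\to K^p$ given by $(f,w)\mapsto(\Car(fw)/dx)^p$ is $K^p$-bilinear and non-degenerate. Let $B_j\subset\Omega_K$ be the annihilator of $f_1,\dots,f_j$. Then $\dim_{K^p}B_j=p-j$, and $U_j\subset B_j$ by the claim. For $j<r$ and $R=R_{j+1}$, the module $B_j\cap\omega_{X,R}$ is free of rank $p-j$ over $\OO_{X,R}^p$. So its image in $\omega_{X,R}/t_R^p\omega_{X,R}$ has dimension at most $p-j$ over $k$. Hence $\dim(U_j/U_{j+1})\le p-j$, and
\[\dim U_0\le\sum_{j=0}^{r-1}(p-j)\le\frac{p(p+1)}2 .\qedhere\]
\end{proof}

\subsection{The proof of Theorem \ref{Tchar}}

\begin{proof}
(1) Take the pair of Section \ref{Srep} with $\rho=\chi$. Let $Q\in X$ have uniformizer $t$ and ramification index $e$. The completed local ring of $Y$ at a point above $Q$ is $k[[\tau]]$ with $\tau^e=t$. The completion of $\cF_Q$ is generated by $\tau^a$ for some $0\le a<e$, and $a=0$ exactly when $\chi$ is unramified at $Q$. The completion of $\cG_Q$ is generated by $dt$ if $a=0$, and by $\tau^a\,dt/t$ otherwise. Thus $\cH=\omega_X(D)$, where $D$ is the reduced divisor of degree $b$ along which $\chi$ ramifies. So $h^0(\cH)=g+\max(b-1,0)$, and the inequality follows from Lemma \ref{Lrep} and Proposition \ref{Pone}. Example \ref{Eoptimal} below shows that the coefficient is optimal.

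(2) Let $\chi$ be the non-trivial character of $G=\mathbb{Z}/2\mathbb{Z}$. The source of the map in Lemma \ref{LPrym}(1) is the anti-invariant part of $\HH^1(Y,\OO_Y)$. It has dimension $\dim P_\pi$, so the map is an isomorphism and $m(\chi)=m(P_\pi)$. By the Riemann-Hurwitz formula, $\dim P_\pi=g-1+b/2$, which is less than $g+\max(b-1,0)$. Now apply (1).
\end{proof}

\subsection{Examples}

\begin{example}\label{Eoptimal}
Let $X=\mathbb{P}^1$ and $Y:y^{p+1}=f(x)$, where $f$ is a separable polynomial of degree $\nu(p+1)$ with $\nu\ge2$. Let $\chi$ be the character by which $G=\mu_{p+1}$ acts on $dx/y$. Then $b=\nu(p+1)$. The $\chi$-eigenspace of $\HH^0(Y,\omega_Y)$ has basis $x^i\,dx/y$ for $0\le i\le\nu-2$.

As in the proof of Lemma \ref{Lrep}, $m(\chi^{\pm1})$ is the rank of $\Car$ on the $\chi^{\pm1}$-eigenspace. Since $\chi^p=\chi^{-1}$, the operator $\Car$ maps each of these eigenspaces to the other. So both $m(\chi)$ and $m(\chi^{-1})$ are at most $\nu-1$. The left side of the inequality in Theorem \ref{Tchar}(1) is $\nu(p+1)-1$. Letting $\nu$ grow shows that $p+1$ cannot be replaced by a smaller coefficient.
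\end{example}

\begin{example}
Let $p$ be odd and let $Y$ be the Fermat curve $x^{p+1}+y^{p+1}=1$. It is superspecial of genus $p(p-1)/2$; see \cite{Ekedahl}. The involution $x\mapsto-x$ has $p+1$ fixed points. The Prym variety of the quotient map has $m(P_\pi)=0$ and dimension $(p^2-1)/4$. So the constant term in Theorem \ref{Tchar}(2) has the correct order of magnitude.
\end{example}

\section{Results for arbitrary covers}\label{Sfinal}

In this section, $\pi$ need not be Galois or tame, and $p$ may divide its degree. Theorem \ref{Tpair} gives a bound whose constant term grows with the degree. When the degree is large, a second argument gives a bound which does not depend on it.

\subsection{The de Rham pair of a cover}

Suppose that $\pi$ is separable of degree $n+1\ge2$, and let $L=k(Y)$. Set $M=L/K$. The exterior derivative induces a connection $\nabla:M\to\Omega_L/\Omega_K=M\otimes\Omega_K$. Let $\cF=\pi_*\OO_Y/\OO_X$, and let $\cG$ be the image of $\pi_*\omega_Y$ in $\Omega_L/\Omega_K$.

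\begin{lemma}\label{Lcover}
These data form a de Rham pair of rank $n$ which satisfies {\rm (P1)} and {\rm (P2)}. Furthermore,
\[h^1(\cF)-h^0(\cF)=\dim P_\pi,\qquad m\le m(P_\pi)+n,\qquad m'\le m(P_\pi)+1 .\]
\end{lemma}

\begin{proof}
Let $1,z_1,\dots,z_n$ be a basis of $L$ over $K$. Since $L/K$ is separable, $1,z_1^p,\dots,z_n^p$ is also a basis. So $M$ has a horizontal basis, and $M_0$ is the image of $L^p$. By Lemma \ref{Lgen}, the bundles $\cF^\vee$ and $\cG\otimes\omega_X^{-1}$ become generically generated on the Galois closure. So does their tensor product $\cN$, which proves (P1) and (P2). Additivity of Euler characteristics gives $h^1(\cF)-h^0(\cF)=g_Y-g$.

The description of $M_0$ shows that $m$ is the rank of Frobenius on
\[\HH^1(X,\cF)=\HH^1(Y,\OO_Y)/\pi^*\HH^1(X,\OO_X).\]
The kernel of the surjection in Lemma \ref{LPrym}(1) has dimension $h^0(\cF)\le n$. Thus $m\le m(P_\pi)+n$.

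The kernel of $\pi_*\omega_Y\to\cG$ is a line bundle containing $\omega_X$, so it has $h^1\le1$. Hence the image of $\HH^0(Y,\omega_Y)$ has codimension at most $1$ in $\HH^0(X,\cG)$. By Lemma \ref{LPrym}(2), the subspace
\[V=\{\eta\in\HH^0(Y,\omega_Y)\ :\ \Car\eta\in\pi^*\HH^0(X,\omega_X)\}\]
has codimension $m(P_\pi)$ in $\HH^0(Y,\omega_Y)$. It remains to show that the image of $V$ lies in $\HH^0(X,\nabla\cF)$.

Let $\eta\in V$, and let $U\subset X$ be an affine open. By \eqref{ECartier} for $X$, there exists $\eta_0\in\omega_X(U)$ such that $\Car(\eta-\pi^*\eta_0)=0$. By \eqref{ECartier} for $Y$, we have $\eta-\pi^*\eta_0=df$ for some $f\in\OO_Y(\pi^{-1}U)$. So the image of $\eta$ in $\cG(U)$ lies in $\nabla(\cF(U))$, as required.
\end{proof}

\subsection{Covers of large degree}

\begin{proposition}\label{Plarge}
If $\pi$ is separable of degree at least $2p+1$, then
\[\dim P_\pi\le2(p+1)\,m(P_\pi)+p(p+3).\]
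\end{proposition}

\begin{proof}
By Lemma \ref{LPrym}(1), the map $\HH^1(Y,\OO_Y)\to\HH^1(P_\pi,\OO_{P_\pi})$ is surjective, so its kernel has dimension $g$. Thus $m(\Jac(Y))\le m(P_\pi)+g$. Theorem \ref{Tchar}(1), applied to the identity map of $Y$, gives
\[\dim P_\pi+g\le(p+1)(m(P_\pi)+g)+p(p+1)/2 .\]
Equivalently,
\[\dim P_\pi\le(p+1)\,m(P_\pi)+p(g-1)+p(p+3)/2 .\]
If $g\geq 1$, then the Riemann-Hurwitz formula gives $\dim P_\pi\ge(\deg\pi-1)(g-1)\ge2p(g-1)$. The inequality $\dim P_\pi\geq 2p(g-1)$ also holds when $g=0$. Substituting it completes the proof.
\end{proof}

\subsection{Final result}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Factor $\pi$ as $Y\to X_1\to X$, with $Y\to X_1$ separable and $X_1\to X$ purely inseparable. The norm map $\Jac(X_1)\to\Jac(X)$ is an isogeny, so $Y\to X_1$ has the same Prym variety as $\pi$. We can thus suppose that $\pi$ is separable, of degree $n+1$. If $n=0$, then $P_\pi=0$.

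Case 1: suppose that $1\le n\le2p-1$. By Theorem \ref{Tpair} and Lemma \ref{Lcover},
\begin{align*}
\dim P_\pi&\le3p\,(m(P_\pi)+n)+2p\,(m(P_\pi)+1)+(2p^2+p+1)n\\
&\le5p\cdot m(P_\pi)+(2p^2+4p+1)(2p-1)+2p\\
&=5p\cdot m(P_\pi)+4p^3+6p^2-1 .
\end{align*}
This suffices because $6p^2\le3p^3$.

Case 2: suppose that $n\ge2p$. The result follows from Proposition \ref{Plarge}, because $2(p+1)\le5p$ and $p(p+3)\le7p^3$.
\end{proof}

\begin{remark}
The rank in Theorem \ref{Tmain} cannot be replaced by the stable rank. Indeed, there are curves of every genus with $p$-rank $0$ \cite[Theorem 2.3]{FvdG}, and the Jacobian of a curve is the Prym variety of any finite morphism from it to $\mathbb{P}^1$. We do not know whether the coefficient $5p$ can be replaced by a constant independent of $p$. Example \ref{Eoptimal} rules this out for individual characters, but not for entire Prym varieties.
\end{remark}

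\end{document}
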